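\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Hf}{\mathsf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\en}[1]{[\![#1]\!]}

\begin{document}

\title[A Spectral Gap for Function Space HMC]{A Dimension Independent Spectral Gap for Function Space HMC and the Cost of Momentum Flips}
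\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the convergence to equilibrium of SOL-HMC, a Metropolis adjusted hybrid Monte Carlo method with partial momentum refreshment for measures on Hilbert space. The function space HMC and MALA methods are special cases. The main result is an $L^2$ relaxation bound at fixed step size which is independent of dimension and requires no convexity. For a coercive drift and integration times below a threshold, it shows that: (i) the chain mixes from a warm start in a dimension independent number of steps; (ii) it has a spectral gap if and only if its mean acceptance probability is bounded away from zero; (iii) it relaxes at the rate known for the second order Langevin diffusion, with rejections acting as additional friction. We also determine the cost of the momentum flips. Consider convex potentials with Lipschitz Hessian, and let $\Lambda$ be the trace of a bound on the Hessian. In the worst case, the best tuning of SOL-HMC needs exactly order $\Lambda^{3/4}$ gradient evaluations per relaxation time. Every tuning with full refreshment needs at least order $\Lambda$.
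\end{abstract}
\maketitle

\section{Introduction}

Bayesian inverse problems and conditioned diffusions lead to probability measures on a Hilbert space which are specified by a density with respect to a Gaussian \cite{Stu}. The SOL-HMC algorithm of Ottobre, Pillai, Pinski and Stuart \cite{OPPS} was designed to sample such measures. It combines the partial momentum refreshment of Horowitz \cite{Hor} with the integrator of \cite{BPSS}. Under full refreshment it reduces to function space HMC \cite{BPSS} or function space MALA \cite{BRSV}. Two expectations lie behind it:
\begin{enumerate}
\item since the chain is defined on Hilbert space, the number of steps it needs should not depend on the dimension $N$ of the discretization;
\item since the chain is non-reversible, it should need fewer steps than its reversible special cases.
\end{enumerate}
The evidence in \cite{OPPS} consists of numerical experiments and a diffusion limit on finite time intervals. Here we prove both statements at fixed step size, and we determine the size of the gain in (2).

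Statement (1) was proved for the pCN algorithm by Hairer, Stuart and Vollmer \cite{HSV}, who raised the same question for function space HMC; see \cite{KR} for a recent extension of their result. For semi-implicit MALA, dimension independent contraction on balls is shown in \cite{Ebe,EM}. For function space HMC the results of \cite{BE,GM,Pid} assume that the Hamiltonian flow is integrated exactly, and the Metropolis adjusted case is left open in \cite{BE}. To our knowledge, no spectral gap was known for Metropolis adjusted HMC on Hilbert space with several integration steps, or with partial refreshment.

Statement (2) is well understood in continuous time. For log-concave targets the second order Langevin diffusion achieves a square root speed-up \cite{CLW}, and this is optimal \cite{EL}. The adjusted chain, however, reverses its momentum at every rejection. Whether these flips cancel the benefit of persistence has been asked since \cite{Hor}; see \cite{KP} for calculations in free field theory. The mixing bounds of \cite{BO} for a chain with flips grow at least quadratically in the condition number. Square root bounds have recently been proved for modified algorithms, which carry the accept-reject uniform from step to step \cite{Bou1,Obe} or randomize the integration time \cite{Bou2}. These are finite dimensional mixing bounds from warm starts or from regions of high probability. For the unmodified chain, \cite{Bou1} reports a numerically observed exponent close to $3/4$. Dubail \cite{Dub} develops $L^2$ hypocoercivity in discrete time and applies it to persistent random walk proposals.

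We consider target measures
\begin{equation}\label{target}
\frac{d\pi}{d\pi_0}(q)\propto e^{-\Psi(q)},\qquad \pi_0=\mathrm N(0,\cC),
\end{equation}
under the assumptions of \cite{OPPS} and a coercivity condition on the drift. The Hessian of $\Psi$, measured relative to $\pi_0$, is then bounded by a trace class operator. Its trace, denoted by $\Lambda$ up to an additive constant, takes the place of the dimension in our estimates. We call $\Lambda$ the stiffness.

Section \ref{sec:alg} recalls the algorithm and Section \ref{sec:prelim} contains notation and assumptions. Section \ref{sec:relax} states the main result, Theorem \ref{thm:main}, and gives its proof; the technical estimates are deferred to Appendices A and B. In Section \ref{sec:tune} we optimize over all parameters of the algorithm and obtain the exponent $3/4$, with matching upper and lower bounds. Section \ref{sec:conc} concludes.

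The proof bounds the resolvent of the chain on the unit circle, in the spirit of the Gearhart--Pr\"uss theorem \cite{Wei} and of \cite{BFLS}. Test functions that are linear in the velocity, and their control by Bochner's identity, come from the theory of hypocoercivity \cite{DMS,CLW}. Three further ingredients deal with the accept-reject step. We write the integrator as a continuous volume preserving flow, along which Bochner's identity absorbs the discretization error. We show that accepted moves leave the tails in operator norm, whatever the acceptance probability is there. Finally, we prove a variational inequality which bounds the effect of the flips from below.

\section{The SOL-HMC Algorithm}\label{sec:alg}

\subsection{Function Space Algorithm}
Let $\sigma_j^2$ be the eigenvalues of $\cC$. Let $\cH^s$ be the space with norm $\|q\|_s^2=\sum_j j^{2s}(q^{(j)})^2$, where $q^{(j)}$ are the coordinates of $q$ in the eigenbasis. The chain evolves $x=(q,v)\in\cH^s\times\cH^s$ and preserves $\Pi=\pi\otimes\pi_0$ \cite{OPPS}. Its parameters are a step size $h\in(0,1]$, a number of steps $n\ge1$ and a refreshment time $\delta\in(0,\infty]$. We write
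\[
\tau=nh,\qquad \eps=1-e^{-\delta}.
\]
Define the maps
\[
\Theta^t(q,v)=(q,v-t\,\cC D\Psi(q)),\qquad \mathsf R^t(q,v)=(q\cos t+v\sin t,\,v\cos t-q\sin t),
\]
and put $\Phi=(\Theta^{h/2}\circ\mathsf R^h\circ\Theta^{h/2})^n$ and $S(q,v)=(q,-v)$. The energy error is $\Delta=\Hf\circ\Phi-\Hf$, where $\Hf=\frac12\|\cC^{-1/2}q\|^2+\frac12\|\cC^{-1/2}v\|^2+\Psi(q)$. One transition consists of two steps:
\begin{enumerate}
\item replace $v$ by $e^{-\delta}v+(1-e^{-2\delta})^{1/2}v'$, with an independent $v'\sim\pi_0$;
\item move from the resulting point $x$ to $\Phi x$ with probability $a(x)=1\wedge e^{-\Delta(x)}$, and to $Sx$ otherwise.
\end{enumerate}
This is the algorithm of \cite{OPPS} with scalar friction. The choice $\delta=\infty$ gives function space HMC, and MALA if in addition $n=1$. The diffusion limit of \cite{OPPS} concerns $\delta=h=\tau$.

\subsection{Discretization}
The $N$-dimensional algorithm evaluates $\Psi$ on the first $N$ modes and retains only those modes. After dividing the $j$th coordinate by $\sigma_j$ we have $\cC=I$ and
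\[
\pi\propto e^{-U},\qquad U(q)=\tfrac12|q|^2+\Psi(q),\qquad q\in\R^N.
\]
We work in these coordinates unless stated otherwise, and write $g=\nabla\Psi$ and $G=\nabla^2\Psi$.

For $n=1$, let $q'$ be the proposed position and $g'=g(q')$. Then
\begin{equation}\label{onestep}
\Delta=\Psi(q')-\Psi(q)-\theta\ip{g',q'-q}+\tfrac h2\ip{g'-g,v}+\tfrac{h^2}8|g'-g|^2,\qquad\theta=\tfrac h2\cot\tfrac h2 .
\end{equation}
To see this, put $v_1=v-\frac h2g$ and $(q',v_2)=\mathsf R^h(q,v_1)$. Then $\Delta=\Psi(q')-\Psi(q)-\frac h2(\ip{g,v_1}+\ip{g',v_2})+\frac{h^2}8(|g'|^2-|g|^2)$, and $v_1+v_2=\cot(\frac h2)(q'-q)$. In the original variables each term of \eqref{onestep} is continuous on $\cH^s\times\cH^s$. Summed over the $n$ steps, it defines $\Delta$ there, although $\Hf$ is infinite.

\subsection{Markov Operators}
Let $\EE_v$ denote the average over $v\sim\pi_0$, and write $\bar f=\EE_vf$ and $f^\perp=f-\bar f$. The transition operator is $P=OQ$, where $O$ is the operator of step (1) and
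\[
Qf=a\,f\circ\Phi+(1-a)f\circ S .
\]
On $L^2(\Pi)$ the operator $O$ is self-adjoint, and $0\le O\le I$. It fixes functions of $q$, multiplies functions linear in $v$ by $1-\eps$, and satisfies $\|Of^\perp\|\le(1-\eps)\|f^\perp\|$.

The map $S\Phi$ is a volume preserving involution and $\Delta\circ S\Phi=-\Delta$. Hence
\begin{equation}\label{invol}
\text{the measure $a\,d\Pi$ is invariant under $S\Phi$},
\end{equation}
and $Q^*=SQS$, as in \cite{AL}. We study the relaxation time and the smallest mean acceptance probability,
\[
\trel=\min\{k\ge1:\|P^k\|_{L^2_0(\Pi)}\le\tfrac12\},\qquad a_*=\inf_q\bar a(q).
\]
Here $L^2_0$ denotes functions of mean zero. The chain has a spectral gap exactly when $\trel<\infty$. Since $\|(I-P)^{-1}\|\le2\trel$ on $L^2_0$, the asymptotic variance of any observable $f$ is at most $4\trel\operatorname{Var}f$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
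From now on $\|\cdot\|$ is the norm of $L^2(\Pi)$ or $L^2(\pi)$. Vectors carry the Euclidean norm, and Hessians inside $\|\cdot\|$ carry the Hilbert--Schmidt norm. For a positive matrix $A$ we put $|x|_A=|A^{1/2}x|$. The constants $c,C,\eta_0>0$, and those implied by $\les$, depend only on the constant $C_0$ of Assumptions \ref{ass:N}. The constant $\eta_0$ will be decreased finitely many times.

The operator $\cL u=-\Tr\nabla^2u+\ip{\nabla U,\nabla u}$ is essentially self-adjoint on $C_c^\infty(\R^N)$ in $L^2(\pi)$ for $U\in C^2$ \cite{Wie}. We write $\lambda_\pi$ for its spectral gap, which is the largest constant with $\lambda_\pi\operatorname{Var}_\pi f\le\|\nabla f\|^2$.

\subsection{Assumptions}
The first set of assumptions is stated in the original variables.

\begin{assumptions}\label{ass:H}\
\begin{enumerate}
\item {\bf Covariance:} $\sigma_j\asymp j^{-\kappa}$ and $0\le s<\kappa-\frac12$.
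\item {\bf Potential:} $\Psi:\cH^s\to[0,\infty)$ is $C^2$, and $D^2\Psi$ is uniformly bounded as an operator from $\cH^s$ to $\cH^{-s}$.
\item {\bf Coercive drift:} $\|q\|_s\le C'(1+\|q+\cC D\Psi(q)\|_s)$ for some $C'$.
\end{enumerate}
\end{assumptions}

Items (1) and (2) are the setting of \cite{OPPS}. On their own they allow infinitely many wells of growing depth, which (3) excludes. Item (3) holds for convex $\Psi$, by Lemma \ref{lem:ass}(2) as $N\to\infty$. It is preserved by perturbations whose derivative is $o(\|q\|_s)$, so it holds for all globally Lipschitz $\Psi$.

Our estimates use only the following finite dimensional consequence.

\begin{assumptions}\label{ass:N}
$\Psi\in C^2(\R^N)$ and $e^{-U}$ is integrable. There are a positive definite matrix $A$ and numbers $\Lambda\ge1+\Tr A$, $C_0\ge1$ such that, with $E=A^{1/2}(I+A)^{-1/2}$ and $Y=|E\nabla U|$,
\[
-A\le G\le A,\qquad |E^{-1}g|\le C_0(\sqrt\Lambda+Y).
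\]
We fix $K\in[1,\Lambda]$ with $G\ge-K$, and $\lambda\in(0,\Lambda]$ with $\lambda\le\lambda_\pi$.
\end{assumptions}

Where explicitly stated, we also assume that
\begin{equation}\label{lip}
|(G(q)-G(\tilde q))[x,x']|\le M|q-\tilde q|_A|x|_A|x'|_A .
\end{equation}
Put $Z=\sqrt\Lambda+Y$. The following bounds are immediate and will be used without comment:
\begin{gather*}
|Ex|\le|x|\wedge|x|_A,\qquad |x|_A\le\sqrt\Lambda|Ex|,\qquad |G[x,x']|\le|x|_A|x'|_A,\qquad|g|\les Z,\\
|Gx|\le|E^{-1}Gx|\le\sqrt\Lambda|x|_A,\qquad |E\nabla^2U\,x|\le2\sqrt\Lambda|x|_A,\qquad|\nabla Y|\le\Lambda .
\end{gather*}

\begin{lemma}\label{lem:ass}\
\begin{enumerate}
\item Under Assumptions \ref{ass:H}, the discretizations satisfy Assumptions \ref{ass:N} for all large $N$, with $\Lambda$ and $C_0$ independent of $N$.
\item If $\Psi\ge0$, $0\le G\le A$ and $\Lambda\ge\max\{1+\Tr A,\Psi(0)\}$, then Assumptions \ref{ass:N} hold with $C_0=2$ and $K=\lambda=1$.
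\item Under Assumptions \ref{ass:N}, $\lambda_\pi\ge e^{-C\Lambda^2}$.
\end{enumerate}
\end{lemma}
\begin{proof} See Appendix A. \end{proof}

\section{Relaxation of the Algorithm}\label{sec:relax}

The main theorem involves one more parameter, which measures the frequency of rejections. Put $r(q)=(\EE_v(1\wedge|\Delta|)^4)^{1/4}$, and let $\rho\in[0,1]$ be any number such that
\begin{equation}\label{rho}
\|rf\|^2\le\rho^2\|f\|^2+\tau^2\|\nabla f\|^2\qquad\text{for all }f\in H^1(\pi).
\end{equation}
Define
\[
\eta=\tau^2\Lambda,\qquad B=\frac{(\eps+\rho+\tau\sqrt{K+\lambda})^2}{\tau^2\lambda},\qquad T=\frac B\eps .
\]
Note that $T\ge B\ge1$.

\begin{theorem}[Relaxation]\label{thm:main}
Let Assumptions \ref{ass:N} hold. There are $\eta_0,c,C>0$, depending only on $C_0$, such that if
\begin{equation}\label{small}
\tau^2\Lambda\log(2\Lambda/\lambda)\le\eta_0,
\end{equation}
then the following statements hold for every $\delta\in(0,\infty]$.
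\begin{enumerate}
\item[(i)] For all $\alpha\in(0,1]$, $k\ge0$ and bounded $f\in L^2_0(\Pi)$,
\[
\|P^kf\|^2\le4e^{-c\alpha k/T}\|f\|^2+CB\,\pi(\bar a\le\alpha)\|f\|_\infty^2 .
\]
Moreover $\pi(\bar a\le\alpha)\le28(2\alpha)^{c/\eta^2}$.
\item[(ii)] $1/(2a_*)\le\trel\le CT/a_*$. In particular, there is a spectral gap if and only if $a_*>0$.
\item[(iii)] $\trel\ge c\max\{1/(\tau\sqrt{\lambda_\pi}),\ \eps/(\tau^2\lambda_\pi)\}$.
\end{enumerate}
One may take $\rho=1\wedge C\tau h\Lambda$. Under \eqref{lip} one may take $\rho=1\wedge C(1+M)\tau h^2\Lambda^{3/2}$.
\end{theorem}

\begin{theorem}[Hilbert space]\label{thm:hilbert}
Let Assumptions \ref{ass:H} hold. Choose $\Lambda,C_0,K,\lambda$ valid for all large $N$, as Lemma \ref{lem:ass} permits, and assume \eqref{small}. Take $\rho$ valid for all large $N$. Then (i) and (ii) hold for SOL-HMC on $\cH^s\times\cH^s$.
\end{theorem}
\begin{proof} This follows by letting $N\to\infty$; see Appendix A. \end{proof}

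\begin{remarks}\
\begin{enumerate}
\item Part (i) is a decay estimate of weak Poincar\'e type \cite{RW} and needs no hypothesis on the acceptance probability. By the Cauchy--Schwarz inequality it bounds the total variation mixing time, at every accuracy, in terms of the $L^2(\Pi)$ norm of the initial density and independently of $N$. Taking $\alpha=\frac14$ gives exponential decay at rate $c/T$ down to the level $Ce^{-c/\eta^2}$. Taking $\alpha=(T/k)^{1/2}$ gives algebraic decay of order $c/\eta^2$ thereafter.
\item If $\eps=\gamma\tau$ and $h\Lambda\le\gamma$, then $\tau T\les(\gamma+\sqrt{K+\lambda})^2/(\gamma\lambda)$. This has the form of the bound in \cite{CLW} for the diffusion with friction $\gamma$.
\item If $\lambda\asymp\lambda_\pi$ and $a_*\asymp1$, then (ii) and (iii) give
\[
\trel\asymp\frac{\eps}{\tau^2\lambda}\qquad\text{whenever }\ \rho+\tau\sqrt{K+\lambda}\les\eps\le1 .
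\]
In this range partial refreshment beats HMC with the same integrator by a factor of order $1/\eps$, for each individual target.
\item Section \ref{sec:tune} shows that \eqref{small} is necessary in general, up to the logarithm.
\end{enumerate}
\end{remarks}

The next result shows that both cases of (ii) occur.

\begin{prop}\label{prop:acc}
Let Assumptions \ref{ass:N} and \eqref{small} hold.
\begin{enumerate}
\item $a_*\ge\frac12$ if $n=1$ and $\Psi$ is as in Lemma \ref{lem:ass}(2).
\item $a_*\ge\frac12$ for every $n$ if $\Psi$ is a non-negative quadratic form.
\item Suppose that $\Psi$ agrees on $\{|q|_A\ge R_0\}$ with a potential as in (1) or (2), with the corresponding $n$. Then $a_*$ has a positive lower bound depending only on $C_0$, $\Lambda$, $R_0$ and $Y(0)$.
\item For $n=1$ and $\Psi(q)=1+\cos\big((1+(q^{(1)})^2)^{1/4}\big)$, we have $a_*=0$ for every $h$.
\end{enumerate}
\end{prop}
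\begin{proof} See Appendix A. The bounds pass to Hilbert space because the mean acceptance probabilities converge pointwise. \end{proof}

Theorem \ref{thm:main} is a consequence of two propositions, proved in Sections \ref{sec:res} and \ref{sec:flip}.

\begin{prop}[Resolvent bound]\label{prop:res}
Under the hypotheses of Theorem \ref{thm:main}, for all $|z|=1$, $\alpha\in(0,1]$ and bounded complex valued $f\in L^2_0(\Pi)$,
\[
\|f\|^2\les(T/\alpha)^2\|(z-P)f\|^2+B\|\one_{\bar a\le\alpha}f\|^2 .
\]
\end{prop}

\begin{prop}[Lower bounds]\label{prop:low}
For all $h,n,\delta$ we have $\trel\ge1/(2a_*)$, and $\trel\ge\|f\|/(2\|(I-P)f\|)$ for $f\in L^2_0(\Pi)$. Moreover, if $f\in L^2_0(\pi)$ is real and $\|f\|=1$, then
\begin{equation}\label{var}
\trel\int\frac{a\,(f\circ\Phi-f)^2}{\eps+1\wedge|\Delta|}\,d\Pi\ge c,
\end{equation}
where $c>0$ is universal.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
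Let $f_k=P^kf$ and $c_k=(\ell-|k-\ell|)_+$ for an integer $\ell\ge1$. The function $F_z=\sum_kc_kz^{-k}f_k$ satisfies
\[
(z-P)F_z=\sum_k(c_{k+1}-c_k)z^{-k}f_{k+1}.
\]
Apply Proposition \ref{prop:res} to $F_z$ and integrate over the unit circle. Parseval's identity gives
\[
\sum_kc_k^2\|f_k\|^2\les(T/\alpha)^2\,\ell\,\|f\|^2+B\,\pi(\bar a\le\alpha)\|f\|_\infty^2\sum_kc_k^2 .
\]
The norms $\|f_k\|$ are non-increasing and $\sum c_k^2\ge\frac23\ell^3$. For $\ell=\lceil CT/\alpha\rceil$ we therefore get
\[
\|f_{2\ell}\|^2\le\tfrac14\|f\|^2+CB\,\pi(\bar a\le\alpha)\|f\|^2_\infty .
\]
Iterating, with $\|f_k\|_\infty\le\|f\|_\infty$, proves the first bound in (i). The second bound, and the values of $\rho$, are in Lemma \ref{lem:rej} below.

If $a_*>0$, take $\alpha=a_*/2$. The second term in (i) vanishes, and the density of bounded functions gives the upper bound in (ii). The lower bound is in Proposition \ref{prop:low}. For (iii), apply Proposition \ref{prop:low} to near minimizers $f$ of the Poincar\'e quotient. Then use \eqref{c1} below and the identity $(P-I)f=O[a(f\circ\Phi-f)]$.
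\end{proof}

\subsection{Preliminary Estimates}
Throughout this subsection Assumptions \ref{ass:N} and \eqref{small} hold. The four lemmas are proved in Appendix B. The first concerns rejections.

\begin{lemma}\label{lem:rej}
We have $\bar a\ge\frac12e^{-C\eta\tau^2Y^2}$ and $\pi(\bar a\le\alpha)\le28(2\alpha)^{c/\eta^2}$. The values of $\rho$ given in Theorem \ref{thm:main} satisfy \eqref{rho}.
\end{lemma}

The second says that accepted moves do not stay in the region where $Y$ is large. For a function $f$ of $q$, put $\cA f=\EE_v[a\,f\circ\Phi]$.

\begin{lemma}\label{lem:tail}
For $f\in L^2(\pi)$ we have $\int e^{\tau^2Y^2/16}|\cA f|^2\,d\pi\les\|f\|^2$.
\end{lemma}

The third says that a function which changes little under accepted moves is close to a smooth function.

\begin{lemma}\label{lem:smooth}
Let $f$ be a bounded function of $q$, let $|z|=1$ and let $R\ge1/\tau$. There is $w\in C_c^1(\R^N)$ with
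\[
\|f-w\|^2+\tau^2\|\nabla w\|^2\les e^{C\eta\tau^2R^2}\int a|f\circ\Phi-zf|^2d\Pi+\|\one_{Y>R}f\|^2 .
\]
\end{lemma}

The last compares $Q$ with Hamiltonian transport. For $u\in C_c^\infty(\R^N)$ put
\[
\varphi_u(q,v)=v\cdot\nabla u(q),\qquad\en u=\tau\|\cL u\|+(\tau\sqrt K+\rho)\|\nabla u\| .
\]

\begin{lemma}\label{lem:cons}
Let $w\in C^1(\R^N)$ have bounded gradient, and let $u\in C_c^\infty(\R^N)$. Then
\begin{align}
\textstyle\int a|w\circ\Phi-w|^2\,d\Pi&\les\tau^2\|\nabla w\|^2,\label{c1}\\
\|(Q^*-I)\varphi_u\|&\les\en u,\label{c2}\\
\big|\ip{(Q-I)w,\varphi_u}-\sin\tau\,\ip{w,\cL u}\big|&\les\tau\|\nabla w\|\,\en u .\label{c3}
\end{align}
\end{lemma}

\subsection{Analysis of the resolvent}\label{sec:res}

\begin{proof}[Proof of Proposition \ref{prop:res}]
Put $e=(z-P)f$ and $\sigma^2=\|f\|\|e\|/\eps$. Then
\begin{equation}\label{basic}
zf-Qf=e-(I-O)Qf .
\end{equation}

{\bf Step 1: dissipation.} We have
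\[
\eps\|(Qf)^\perp\|^2\le\|Qf\|^2-\|Pf\|^2\le\|f\|^2-\|Pf\|^2\le2\|f\|\|e\| .
\]
Also $zf^\perp=O(Qf)^\perp+e^\perp$ and $\|e\|^2\le2\sigma^2$. Hence
\begin{equation}\label{perp}
\|(Qf)^\perp\|+\|f^\perp\|\les\sigma .
\end{equation}
Consider the non-negative quadratic form
\[
\cD_z(f)=\int\big(a|f\circ\Phi-zf|^2+(1-a)|f\circ S-zf|^2\big)d\Pi=2\operatorname{Re}\ip{zf-Qf,zf}.
\]
By \eqref{basic}, $\cD_z(f)\le2\|e\|\|f\|+2\|(Qf)^\perp\|\|f^\perp\|\les\sigma^2$. Since $\cD_z(f^\perp)\le4\|f^\perp\|^2$, it follows that $\cD_z(\bar f)\les\sigma^2$.

{\bf Step 2: approximation by a smooth function of $q$.} Pointwise in $q$,
\[
\bar a|\bar f|\le|\cA\bar f|+\big(\bar a\,\EE_v[a|\bar f\circ\Phi-z\bar f|^2]\big)^{1/2}.
\]
We use this where $\bar a>\alpha$. Lemma \ref{lem:tail} gives
\[
\|\one_{Y>R}\bar f\|^2\les\|\one_{\bar a\le\alpha}f\|^2+\alpha^{-2}e^{-\tau^2R^2/16}\|f\|^2+\sigma^2/\alpha .
\]
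Choose $\tau^2R^2=16\log(LB/\alpha^2)$, where $L\ge3$ will be fixed at the end. Since $B\les\Lambda/(\eta\lambda)$, condition \eqref{small} gives $\eta\log B\les1$. Hence $e^{C\eta\tau^2R^2}\les L/\alpha$ for small $\eta_0$.

Apply Lemma \ref{lem:smooth} to $\bar f$ and subtract the mean of $w$, which does not increase $\|\bar f-w\|$. We obtain $w\in L^2_0(\pi)$ such that $\sigma_1^2:=\sigma^2+\|f-w\|^2+\tau^2\|\nabla w\|^2$ satisfies
\begin{equation}\label{s1}
\sigma_1^2\les\frac{L\sigma^2}\alpha+\|\one_{\bar a\le\alpha}f\|^2+\frac{\|f\|^2}{LB}.
\end{equation}
The implied constant does not depend on $L$.

{\bf Step 3: test functions.} Let $\nu=|z-1|/\tau$ and $u\in C_c^\infty$. Pairing \eqref{basic} with $u$ gives
\[
(z-1)\ip{f,u}=\ip{e,u}+\ip{f-w,(Q^*-I)u}+\ip{(Q-I)w,u}.
\]
By \eqref{c1}, $\|(Q^*-I)u\|=\|(Q-I)u\|\les\tau\|\nabla u\|$. By \eqref{invol} and \eqref{c1}, the last term has modulus at most $\frac12\int a|w\circ\Phi-w||u\circ\Phi-u|\,d\Pi\les\tau^2\|\nabla w\|\|\nabla u\|$. Therefore
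\begin{equation}\label{t1}
\tau\nu|\ip{w,u}|\les\tau\sigma_1(\|\nabla u\|+\nu\|u\|)+\|e\|\|u\| .
\end{equation}
Pairing \eqref{basic} with $\varphi_u$ gives
\[
\ip{(Q-I)w,\varphi_u}=(z-1)\ip{f^\perp,\varphi_u}+\eps\ip{(Qf)^\perp,\varphi_u}-\ip{e,\varphi_u}-\ip{f-w,(Q^*-I)\varphi_u}.
\]
By \eqref{c2}, \eqref{c3} and \eqref{perp},
\begin{equation}\label{t2}
\tau|\ip{w,\cL u}|\les\sigma_1\big(\en u+(\eps+\tau\nu)\|\nabla u\|\big)+\|e\|\|\nabla u\| .
\end{equation}
Both \eqref{t1} and \eqref{t2} extend to the domain of $\cL$, because $C_c^\infty$ is a core.

Take $u=(\cL+\nu^2)^{-1}w\in L^2_0(\pi)$. By the spectral theorem, each of
\[
\|\cL u\|,\quad\nu^2\|u\|,\quad\nu\|\nabla u\|,\quad\sqrt\lambda\|\nabla u\|,\quad\sqrt\lambda\,\nu\|u\|
\]
is at most $\|w\|$. Since $\|w\|^2=\ip{w,\cL u}+\nu^2\ip{w,u}$, the bounds \eqref{t1} and \eqref{t2} yield
\[
\|w\|\les\sqrt B\,\sigma_1+\frac{\|e\|}{\tau\sqrt\lambda}\le\sqrt B\,\sigma_1+T\|e\| .
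\]
Now $\|f\|\le\|w\|+\sigma_1$ and $B\sigma^2=T\|f\|\|e\|$. So \eqref{s1} gives
\[
\|f\|^2\les\frac{LT}\alpha\|f\|\|e\|+T^2\|e\|^2+B\|\one_{\bar a\le\alpha}f\|^2+\frac{\|f\|^2}L .
\]
Fix $L$ large enough to absorb the last term, and apply Young's inequality to the first.
\end{proof}

\subsection{Analysis of the flips}\label{sec:flip}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Let $k=\trel<\infty$. The first bound is a quantitative form of an observation in \cite{RT}. Let $V$ be an open set of positions and $f=\one_V-\pi(V)$. In stationarity, the probability of starting in $V$ and leaving it within $k$ steps is at most $k\int_V\bar a\,d\pi$. Hence
\[
\tfrac12\pi(V)\ge\ip{P^kf,f}\ge\pi(V)\big(1-k\sup\nolimits_V\bar a-\pi(V)\big).
\]
Since $\bar a$ is continuous, we may take $\pi(V)>0$ arbitrarily small and $\sup_V\bar a$ arbitrarily close to $a_*$. Thus $ka_*\ge\frac12$. The second bound follows from $\frac12\|f\|\le\|f-P^kf\|\le k\|(I-P)f\|$.

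For \eqref{var}, let $F=(I-P)^{-1}f$ and $\cE=\ip{F,(I-P)F}\le2k$. From $\ip{OF,QF}\le\frac12\|OF\|^2+\frac12\|F\|^2$ and $O^2\le O$ we get
\begin{equation}\label{l1}
\eps\|F^\perp\|^2\le\ip{F,(I-O)F}\le2\cE .
\end{equation}
In stationarity, the mean square increment of $F$ is $2\cE$ over a whole transition. It is $2\ip{F,(I-O)F}$ over the refreshment, and $\cD_1(F)$ over the accept-reject step. The triangle inequality gives $\cD_1(F)\le12\cE$.

We claim that
\begin{equation}\label{l2}
\int(1\wedge|\Delta|)(F\circ S-F)^2d\Pi\les\cD_1(F).
\end{equation}
On $\{\Delta>0\}$ this holds because $1\wedge\Delta\les1-a$. On $\{\Delta<0\}$ put $\tilde x=S\Phi x$. Then $a(x)=1$, $1\wedge|\Delta(x)|\les1-a(\tilde x)$, $S\tilde x=\Phi x$ and $\Phi\tilde x=Sx$. Therefore
\[
|F(x)-F(Sx)|\le|F(x)-F(\Phi x)|+|F(S\tilde x)-F(\tilde x)|+|F(\tilde x)-F(\Phi\tilde x)| .
\]
Squaring, integrating and using \eqref{invol} proves \eqref{l2}.

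Finally, $Of=f=f\circ S$, so \eqref{invol} gives
\[
1=\ip{(I-Q)F,f}=\int a(F\circ S-F\circ\Phi)f\,d\Pi=\frac12\int a(F\circ S-F\circ\Phi)(f-f\circ\Phi)\,d\Pi .
\]
Write $F\circ S-F\circ\Phi=(F\circ S-F)+(F-F\circ\Phi)$, and note that $\|F\circ S-F\|\le2\|F^\perp\|$. By \eqref{l1} and \eqref{l2},
\[
\int a(\eps+1\wedge|\Delta|)(F\circ S-F\circ\Phi)^2d\Pi\les\cE\le2k .
\]
The Cauchy--Schwarz inequality now gives \eqref{var}.
\end{proof}

\section{Optimal Tuning}\label{sec:tune}

A transition costs $n$ gradient evaluations, so we measure cost by $n\trel$. Let $\mathcal P_\Lambda$ be the class of potentials, in any dimension, which are as in Lemma \ref{lem:ass}(2) and satisfy \eqref{lip} with $M=1$. Define
\[
W(\Lambda)=\inf_{h,n,\delta}\ \sup_{\Psi\in\mathcal P_\Lambda}n\trel ,
\]
and let $W_\infty(\Lambda)$ be the same quantity with $\delta=\infty$ fixed. Thus $W_\infty$ is the optimal cost of function space HMC, including MALA.

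\begin{theorem}[Cost of momentum flips]\label{thm:tune}
For $\Lambda\ge2$, with universal constants,
\[
W(\Lambda)\asymp\Lambda^{3/4},\qquad\Lambda\les W_\infty(\Lambda)\les\Lambda\log(2\Lambda).
\]
The order of $W$ is attained by $\delta=h=\tau\asymp\Lambda^{-3/4}$. The lower bounds hold already for Gaussian targets.
\end{theorem}

Thus the scaling $\delta=h=\tau$ of \cite{OPPS} is optimal, for a suitable value of $h$. For convex $\Psi$ the diffusion relaxes in time of order one, and the integrator is stable for $h\asymp\Lambda^{-1/2}$. The ideal cost is therefore $\Lambda^{1/2}$, and the flips cost a further factor $\Lambda^{1/4}$.

\begin{proof}
{\bf Upper bounds.} Take $n=1$. Then $K=\lambda=1$ and $a_*\ge\frac12$, by Lemma \ref{lem:ass} and Proposition \ref{prop:acc}. For $\delta=h=c\Lambda^{-3/4}$, condition \eqref{small} holds and $\rho\les h^3\Lambda^{3/2}\les h\asymp\eps$. Hence $\trel\les1/h$. For $\delta=\infty$, take $h^2=\eta_0/(\Lambda\log2\Lambda)$, so that $\trel\les1/h^2$.

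{\bf Gaussian targets.} For the lower bounds we may assume $L:=\Lambda-2\ge100$. Take $N=2$, with modes $(q,v)$ and $(\hat q,\hat v)$, and let $\Psi=\gamma q^2/2$ with $0\le\gamma\le L$. These potentials belong to $\mathcal P_\Lambda$, with $A=\operatorname{diag}(L,1)$.

The second mode is rotated exactly. On the first mode, one integration step is a matrix of determinant one. Its upper right entry is $\sin h$, and both diagonal entries equal
\[
\cos\vartheta:=\cos h-\tfrac12h\gamma\sin h .
\]
When $|\cos\vartheta|<1$, the proposed position is therefore
\begin{equation}\label{quad1}
q_\tau=q\cos n\vartheta+\beta v,\qquad\beta=\frac{\sin h\,\sin n\vartheta}{\sin\vartheta}.
\end{equation}
For every $\gamma$, substituting in \eqref{onestep} and summing over the steps gives
\begin{equation}\label{quad2}
\Delta=c_\gamma(q_\tau^2-q^2),\qquad c_\gamma=\tfrac\gamma2(1-h\cot h)+\tfrac18h^2\gamma^2\ge\tfrac18h^2\gamma^2 .
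\end{equation}
Fix $h,n,\delta$, and suppose that $t:=\sup_{0\le\gamma\le L}\trel$ is finite.

{\bf Long trajectories fail.} This is the resonance mechanism of \cite{LST}. If $\cos\vartheta<-1$ for some $\gamma$, then the coefficient of $q$ in $q_\tau$ has modulus larger than one. So $\Delta\to\infty$ as $q\to\infty$ for each $v$, and $a_*=0$. This contradicts Proposition \ref{prop:low}. Hence $\vartheta=\vartheta(\gamma)$ increases continuously from $\vartheta(0)=h$, and $\vartheta<\pi$ for $\gamma<L$.

If $n\vartheta\in\pi\mathbb Z$ for some $\gamma<L$, then $q_\tau=\pm q$ and the chain conserves $|q|$. This is also impossible, so $n(\vartheta(L)-h)\le\pi$. Since $\vartheta^2\ge2(1-\cos\vartheta)\ge h\gamma\sin h$, we have $\vartheta(L)\ge0.9h\sqrt L$. Consequently
\begin{equation}\label{short}
\tau\sqrt L\le4 .
\end{equation}
Apply \eqref{var} to $f=\hat q$. The increment $f\circ\Phi-f$ is independent of $\Delta$ and has norm at most $\tau$. So
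\begin{equation}\label{mob}
t\,\tau^2\,\EE\frac1{\eps+1\wedge|\Delta|}\gtrsim1 .
\end{equation}
For $\eps=1$, \eqref{short} and \eqref{mob} give $t\gtrsim\Lambda$. This is the lower bound on $W_\infty$.

{\bf Short trajectories flip.} Choose $1+\gamma=L/16$. From $2\vartheta^2/\pi^2\le1-\cos\vartheta\le h^2(1+\gamma)/2$ and \eqref{short} we get $n\vartheta\le\pi/2$. Hence $\beta\ge\tau/2$.

One of $|q_\tau\pm q|$ is at least $|q|$, so
\[
|q_\tau^2-q^2|^{-2/3}\le|q|^{-2/3}\big(|q_\tau-q|^{-2/3}+|q_\tau+q|^{-2/3}\big).
\]
Under $\Pi$, the variable $q$ is Gaussian with variance $1/(1+\gamma)$. Given $q$, both $q_\tau\pm q$ are Gaussian with variance $\beta^2$. By \eqref{quad2},
\[
\EE|\Delta|^{-2/3}\les\big(c_\gamma\beta/\sqrt{1+\gamma}\big)^{-2/3}\les\rho_0^{-2/3},\qquad\rho_0:=\tau h^2\Lambda^{3/2}\les1 .
\]
Since $(\eps+1\wedge|\Delta|)^{-1}\le1+\eps^{-1/3}|\Delta|^{-2/3}$, the bound \eqref{mob} gives $t^3\gtrsim\eps\rho_0^2\tau^{-6}$.

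On the other hand, $f=\frac12(\hat q^2+\hat v^2)-1$ satisfies $Qf=f$, $\|f\|=1$ and $\|(I-O)f\|\les\eps$. Proposition \ref{prop:low} gives $t\gtrsim1/\eps$. Multiplying the two bounds,
\[
t^4\gtrsim\rho_0^2\tau^{-6}=\Lambda^3/n^4 .\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:conc}

The Metropolis adjusted SOL-HMC, HMC and MALA methods on Hilbert space converge at a dimension independent rate. Under Assumptions \ref{ass:H} and \eqref{small}, the only obstruction to a spectral gap is a vanishing acceptance probability in the tails. Partial refreshment lowers the worst case cost from $\Lambda$ to $\Lambda^{3/4}$, and no choice of $h$, $n$ and $\delta$ does better. To reach a square root bound one must therefore change the algorithm, as is done in \cite{Bou1,Bou2,Obe}.

Our bounds are in $L^2$ and do not give mixing times from a fixed starting point. They are sharp in terms of the trace $\Lambda$, which is the natural parameter on function space. For a strongly log-concave target on $\R^d$ with condition number $\kappa$ one may take $\Lambda\asymp\kappa d$, and we do not claim that the resulting power of $d$ is optimal.

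\section*{Appendix A}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

This appendix contains the proofs of Lemma \ref{lem:ass}, Proposition \ref{prop:acc} and Theorem \ref{thm:hilbert}. We begin with a weighted inequality, in the spirit of \cite{BBCG}.

\medskip\noindent{\bf Lemma A.} {\it Let Assumptions \ref{ass:N} hold. If $0\le\mathsf w\le\min\{\beta_1(\Lambda+Y^2),\beta_2e^{Y^2/8\Lambda}\}$, then
\[
\int\mathsf wf^2d\pi\le16\beta_1\|\nabla f\|^2+28\beta_2\|f\|^2\qquad\text{for }f\in H^1(\pi).
\]
In particular $\int e^{Y^2/8\Lambda}d\pi\le28$.}

\begin{proof}
By density and Fatou's lemma we may take $f\in C_c^\infty$. Put
\[
\chi=1\wedge\frac{\beta_2}{\beta_1\Lambda}e^{Y^2/8\Lambda},\qquad X=\tfrac12\chi E^2\nabla U .
\]
Integration by parts gives
\[
\int(\ip{\nabla U,X}-\operatorname{div}X)f^2d\pi=2\int f\ip{X,\nabla f}d\pi\le\int|X|^2f^2d\pi+\|\nabla f\|^2 .
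\]
Here $\ip{\nabla U,X}-|X|^2\ge\frac14\chi Y^2$. Since $\nabla^2U\le I+A$ and $E^2(I+A)=A$, we have $\Tr(E^2\nabla^2U)\le\Lambda$ and $\nabla^2U[E^2\nabla U,E^2\nabla U]\le\Lambda Y^2$. Thus $\operatorname{div}X\le\chi(\Lambda/2+Y^2/8)$, and
\begin{equation}\label{hardy}
\int\chi(Y^2-4\Lambda)f^2d\pi\le8\|\nabla f\|^2 .
\end{equation}
Now use $\mathsf w\le\beta_1\chi(\Lambda+Y^2)$, the inequality $\Lambda+Y^2\le2(Y^2-4\Lambda)+9\Lambda\one_{Y^2\le9\Lambda}$, and $9e^{9/8}<28$. For the last claim take $f=1$ and $\beta_2=1$, and let $\beta_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ass}]
(1) Let $b>0$ bound $D^2\Psi$, and take $A=b\operatorname{diag}(j^{2s}\sigma_j^2)$. Its trace is bounded uniformly in $N$, and $|\cdot|_A$ is $\sqrt b$ times the $\cH^s$ norm. The vector $\nabla U$ is the projection of the drift $q+\cC D\Psi(q)$ on the first $N$ modes. For $q$ in the span of those modes, the remaining part of the drift has $\cH^s$ norm at most
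\[
\sup_{j>N}j^{2s}\sigma_j^2\,\|D\Psi(q)\|_{-s}=o(1)(1+\|q\|_s).
\]
For large $N$, coercivity therefore bounds $1+|q|_A$ by a fixed multiple of $1+Y$. Finally, $|E^{-1}g|\le\sqrt\Lambda|A^{-1/2}g|$ is at most a fixed multiple of $1+|q|_A$.

(2) From $0\le\Psi(q-A^{-1}g)\le\Psi(q)-\frac12|A^{-1/2}g|^2$ and convexity,
\begin{equation}\label{coco}
\tfrac12|A^{-1/2}g|^2\le\Psi(q)\le\ip{g,q}+\Lambda .
\end{equation}
Thus $|E^{-1}g|^2=|g|^2+|A^{-1/2}g|^2\le2\ip{g,\nabla U}+2\Lambda\le2|E^{-1}g|Y+2\Lambda$, which gives $C_0=2$. Since $\nabla^2U\ge I$, the Brascamp--Lieb inequality gives $\lambda_\pi\ge1$.

(3) We have $|Eq|\le Y+C_0Z$. So $Y\ge3\sqrt\Lambda$ outside the convex set $V=\{|Eq|\le(3+4C_0)\sqrt\Lambda\}$. By \eqref{hardy} with $\chi=1$,
\[
5\Lambda\int_{V^c}f^2d\pi\le8\|\nabla f\|^2+4\Lambda\int_Vf^2d\pi .
\]
Taking $f=1$ in \eqref{hardy} shows that $Y\le2\sqrt\Lambda$ at some point, necessarily in $V$. Hence $Y\les\Lambda^{3/2}$ on $V$, and the oscillation of $\Psi$ on $V$ is $O(\Lambda^2)$. The standard Gaussian restricted to a convex set has spectral gap at least one. By Holley--Stroock perturbation \cite{BGL}, $\int_Vf^2d\pi\le e^{C\Lambda^2}\|\nabla f\|^2$ whenever $\int_Vf\,d\pi=0$. The two bounds prove the claim.
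\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:acc}]
Put $\xi=\tau|v|_A$, so that $\EE_v\xi^2\le\eta$. By Jensen's inequality, $\bar a\ge\exp(-\EE_v\Delta_+)$. For (1) and (2) it therefore suffices to prove $\Delta\les\xi^2+\eta$.

(1) Let $\Gamma=|A^{-1/2}(g'-g)|$ and $X=|A^{-1/2}g'|$. Apply the first inequality of \eqref{coco} to the non-negative function $\Psi-\Psi(q')-\ip{g',\cdot-q'}$. This gives $\Psi(q')-\Psi(q)\le\ip{g',q'-q}-\Gamma^2/2$. By \eqref{onestep},
\[
\Delta\le(1-\theta)\ip{g',q'-q}-\tfrac12\Gamma^2+\tfrac12\Gamma\xi+\tfrac18\eta\Gamma^2,\qquad0\le1-\theta\le h^2 .
\]
We have $q'-q=(v-\frac h2g)\tan h-(\sec h-1)q'$, with $\tan h\le2h$ and $h^2/2\le\sec h-1\le h^2$. Using $-\ip{g',g}\le\frac14|g'-g|^2$ and \eqref{coco} at $q'$,
\[
\ip{g',q'-q}\le2\xi X+\eta\Gamma^2-\tfrac14h^2X^2+\eta\le4\xi^2/h^2+\eta\Gamma^2+\eta .
\]
For small $\eta$ the term $-\Gamma^2/2$ absorbs the others involving $\Gamma$, and $\Delta\les\xi^2+\eta$.

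(2) Diagonalize $G$. For a mode with eigenvalue $\gamma$, \eqref{quad1} and the Cauchy--Schwarz inequality give $q_\tau^2-q^2\le v^2\sin^2h/\sin^2\vartheta$. Here $\sin^2\vartheta\ge1-\cos\vartheta\gtrsim h^2(1+\gamma)$ and $c_\gamma\les h^2\gamma(1+\gamma)$. Summing \eqref{quad2} over the modes gives $\Delta\les h^2G[v,v]\le\xi^2$.

(3) By \eqref{traj} below and $Y(q)\le Y(0)+2\sqrt\Lambda|q|_A$, every position visited by the integrator satisfies
\[
|q_t-q|_A\les\xi+1+Y(0)+\eta|q|_A .
\]
So there is $R_1$ such that the trajectory stays in $\{|\cdot|_A>R_0\}$ whenever $|q|_A\ge R_1$ and $\xi\le1$. In that case $\Delta\les1$ by (1) or (2), and thus $\bar a(q)\gtrsim1$. For $|q|_A\le R_1$, use the lower bound on $\bar a$ in Lemma \ref{lem:rej}.

(4) Only the first coordinate matters. Since $\Psi$ and $g$ are bounded, \eqref{onestep} gives
\[
\Delta=\theta(1-\cos h)\,q\,g(q')+O(1+|v|),\qquad q'=q\cos h+O(1+|v|).
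\]
Let $q\to+\infty$ along the points where $\sin((1+q^2\cos^2h)^{1/4})=-1$. For each fixed $v$ we have $g(q')\sim\frac12(q\cos h)^{-1/2}$, so $\Delta\to\infty$. By dominated convergence, $\bar a(q)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
We use the original variables. The subscript $N$ marks the discretized objects, evaluated at the projection of their argument. If $x_N\to x$ in $\cH^s\times\cH^s$, then $\Phi_N(x_N)\to\Phi(x)$, and $\Delta_N(x_N)\to\Delta(x)$ by \eqref{onestep}. In particular $\bar a_N\to\bar a$ pointwise.

By induction on $k$ and dominated convergence, $P_N^kf(x_N)\to P^kf(x)$ for every bounded continuous cylinder function $f$. The densities of the discretized targets with respect to $\pi_0$ converge pointwise and boundedly. So the norms in (i) converge, once $f$ is centered. Fatou's lemma gives
\[
\limsup_N\pi_N(\bar a_N\le\alpha)\le\pi(\bar a\le\alpha),\qquad\pi(\bar a<\alpha)\le\liminf_N\pi_N(\bar a_N<\alpha).
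\]
This proves (i) for such $f$. It follows for all bounded $f$ by $L^2$ approximation, after enlarging $C$. The upper bound in (ii) follows from (i) as before. The proof of $\trel\ge1/(2a_*)$ applies unchanged, because $\pi$ has full support in $\cH^s$ and no atoms.
\end{proof}

\section*{Appendix B}
\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}

This appendix contains the proofs of Lemmas \ref{lem:rej}--\ref{lem:cons}. They all use the following interpolation of the integrator.

\medskip\noindent{\bf The integrator as a flow.} For $t\in[kh,(k+1)h]$ put $\omega(t)=t-kh-h/2$ and
\[
x_t=(q_t,v_t)=\Theta^{\omega(t)}\circ\mathsf R^{t-kh}\circ\Theta^{h/2}(x_{kh}),\qquad x_0=x .
\]
The path is continuous, $x_\tau=\Phi x$, and each map $x\mapsto x_t$ preserves volume. Within a step,
\begin{equation}\label{flow}
\dot q=v+\omega g,\qquad\dot v=-\nabla U-\omega G\dot q,\qquad\ddot q=-q,\qquad\dot\Hf=\omega\big(\ip{\nabla U,g}-G[v,\dot q]\big).
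\end{equation}
Let $\mu$ be the trapezoidal quadrature measure on $[0,\tau]$ with spacing $h$; it has mass $\tau$. With $J_t=\partial_vq_t$, we have
\begin{equation}\label{duh}
\begin{aligned}
q_t&=q\cos t+v\sin t-\int_{[0,t]}\sin(t-s)g(q_s)\,\mu(ds),\\
J_t&=I\sin t-\int_{[0,t]}\sin(t-s)G(q_s)J_s\,\mu(ds).
\end{aligned}
\end{equation}
In particular the operator norm of $J_t$ is at most $2\tau$.

We measure the size of a point $x$ by
\[
y=\tau Z(q),\qquad\xi=\tau|v|_A,\qquad m=\xi+y,\qquad d=\xi+\sqrt\eta\,y .
\]
Note that $y\ge\sqrt\eta$ and $\sqrt\eta\,m\le d\le m$. Since $\Tr A\le\Lambda$, we have $\EE_ve^{\xi^2/4\eta}\le2$.

From \eqref{flow},
\[
|\dot q|_A\les|v|_A+\sqrt\eta Z,\qquad|\dot Y|\les\sqrt\Lambda|\dot q|_A,\qquad|\dot v|_A+|\ddot q|_A\les\sqrt\Lambda(Z+|v|_A).
\]
Thus $|\dot m|\les\sqrt\Lambda\,m$. For small $\eta$ and $0\le t\le\tau$, Gronwall's inequality gives
\begin{equation}\label{traj}
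\tfrac12m\le m(x_t)\le2m,\qquad\tau|v_t|_A+\tau|\dot q_t|_A+|q_t-q|_A\les d,\qquad|\Hf(x_t)-\Hf(x)|\les m^2 .
\end{equation}
Here and below, $m$ and $d$ without an argument refer to the initial point.

The function $\omega$ has mean zero on each step, so only the oscillation within a step of $\ip{\nabla U,g}-G[v,\dot q]$ contributes to $\Delta$. The time derivative of $\ip{\nabla U,g}$ is $O(\sqrt\Lambda Z|\dot q|_A)$. This term therefore contributes $O((h/\tau)^2\sqrt\eta\,md)$. The term $G[v,\dot q]$ is $O(d^2/\tau^2)$. Under \eqref{lip} its oscillation within a step is $O(Mh(m/\tau)^3+h\sqrt\Lambda(m/\tau)^2)$. Hence
\begin{equation}\label{err}
|\Delta|\les(h/\tau)\,d^2,\qquad\text{and}\qquad|\Delta|\les(1+M)(h/\tau)^2m^3\quad\text{under \eqref{lip}.}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:rej}]
By \eqref{err}, $\EE_v|\Delta|\les\eta+\eta\tau^2Y^2$. Jensen's inequality gives the lower bound on $\bar a$. So $\bar a\le\alpha$ implies $Y^2/\Lambda\ge c\eta^{-2}\log(1/2\alpha)$. Lemma A and Markov's inequality give the bound on $\pi(\bar a\le\alpha)$.

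Next, \eqref{err} gives $r\les(h/\tau)\eta(1+y^2)$, and $r\les(1+M)(h/\tau)^2y^3$ under \eqref{lip}. Since $r\le1$ and $y^2\ge\eta$, it follows that $r^2\les\eta y^2$. Thus $r^2\le\frac1{16}\tau^2(\Lambda+Y^2)$ for small $\eta$. Since $y^2\le2\eta(1+Y^2/\Lambda)$, we also have $r^2\les\rho_1^2e^{Y^2/8\Lambda}$, with $\rho_1=\tau h\Lambda$ or $\rho_1=(1+M)\tau h^2\Lambda^{3/2}$ respectively. Apply Lemma A with $\mathsf w=r^2$. The value $\rho=1$ is trivially admissible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Put $X(x)=\tau\ip{E^2\nabla U(q),v}$. Given $q$, this is a centered Gaussian with variance at most $\tau^2Y^2$. By the Cauchy--Schwarz inequality,
\[
|\cA f|^2\le e^{\tau^2Y^2/8}\,\EE_v\big[a|f(q_\tau)|^2e^{-X/2}\big].
\]
Integrate, and use \eqref{invol} and $X\circ S=-X$:
\begin{equation}\label{schur}
\int e^{\tau^2Y^2/16}|\cA f|^2d\pi\le\int|f(q)|^2\exp\Big(\tfrac3{16}\tau^2Y(q_\tau)^2+\tfrac12X(x_\tau)\Big)d\Pi .
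\end{equation}
By \eqref{traj}, $\tau^2|Y(q_t)^2-Y(q)^2|\les\sqrt\eta\,md\le d^2$. By \eqref{flow} and \eqref{traj},
\[
\dot X=\tau\big(\ip{\nabla^2U\dot q,E^2v}-Y^2-\omega\ip{E^2\nabla U,G\dot q}\big)=-\tau Y^2+O(d^2/\tau).
\]
The exponent in \eqref{schur} is therefore at most $\frac12X(x)-\frac5{16}\tau^2Y(q)^2+Cd^2$. Finally,
\[
\EE_ve^{X/2+Cd^2}\le(\EE_ve^X)^{1/2}(\EE_ve^{2Cd^2})^{1/2}\les\exp\big((\tfrac14+C\eta)\tau^2Y^2\big).
\]
For small $\eta$ we have $\frac14+C\eta\le\frac5{16}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
We compare the proposal with a Gaussian kernel. Put
\[
q_\circ(q)=q\cos\tau-g(q)\int\sin(\tau-s)\,\mu(ds),\qquad\cG f(q)=\EE_vf(q_\circ+v\sin\tau).
\]
The map $q_\circ$ is $C^1$, with derivative bounded by $2$, so $\cG f\in C^1$. By \eqref{duh}, $q_\tau=q_\circ+\tilde v\sin\tau$, where $\tilde v=v+\zeta$ and
\[
\zeta=-\frac1{\sin\tau}\int\sin(\tau-s)\big(g(q_s)-g(q)\big)\mu(ds).
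\]
By \eqref{traj}, $|A^{-1/2}\zeta|\les\tau d$, so $|\ip{v,\zeta}|+|\zeta|^2\les d^2$. The trace norm of $G$ is at most $\Tr A$, so that of $\partial_v\zeta$ is at most $2\eta$. Hence $v\mapsto\tilde v$ is a diffeomorphism of $\R^N$. For integrable $F$,
\[
\EE_vF(v)=\EE_v[j\,F(\tilde v)],\qquad j=\det(I+\partial_v\zeta)\,e^{-\ip{v,\zeta}-|\zeta|^2/2}\les e^{Cd^2}.
\]
Put $D=f(q_\tau)-zf(q)$. Differentiating the Gaussian kernel, we obtain
\[
\cG f-zf=\EE_v[jD],\qquad\nabla\cG f=\frac{(\nabla q_\circ)^{\mathsf T}}{\sin\tau}\,\EE_v[j\tilde vD].
\]
For a unit vector $e$ we have $\EE_v[j\ip{\tilde v,e}^4]=3$ and $\EE_vj=1$. Two applications of the Cauchy--Schwarz inequality, and then \eqref{err}, give
\[
|\cG f-zf|^2+\tau^2|\nabla\cG f|^2\les\EE_v[a|D|^2]\,\big(\EE_v[j^3a^{-2}]\big)^{1/2}\les e^{C\eta y^2}\,\EE_v[a|D|^2].
\]
Let $\psi$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take $w=z^{-1}\psi(Y/R)\,\cG f$. It has compact support because $|Eq|\le Y+C_0Z$. On that support $y\les\tau R$. Moreover $\tau|\nabla\psi(Y/R)|\les(\tau\Lambda/R)\one_{Y>R}\le\eta\one_{Y>R}$. The lemma follows from
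\begin{align*}
f-w&=(1-\psi)f-z^{-1}\psi\,(\cG f-zf),\\
\nabla w&=z^{-1}\psi\nabla\cG f+\big(f+z^{-1}(\cG f-zf)\big)\nabla\psi .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cons}]
We may take $u$ and $w$ real, and $w$ of mean zero. Write $b=\nabla u$ and $\varphi=\varphi_u$. We first record three facts.

\emph{Bochner's identity.} Integration by parts gives $\|\cL u\|^2=\|\nabla b\|^2+\|b\|^2+\int G[b,b]\,d\pi$. Put $\mathsf n^2=\|\cL u\|^2+K\|b\|^2$, so that $\tau\mathsf n\le\en u$. Since $0\le G+K\le2\Lambda$,
\begin{equation}\label{boch}
\|\nabla b\|+\sqrt\lambda\|b\|+\Lambda^{-1/2}\|Gb\|\les\mathsf n .
\end{equation}
Also $1-a\le1\wedge|\Delta|$, so \eqref{rho} gives
\begin{equation}\label{rb}
\|(1-a)\varphi\|\les\|rb\|\les\en u .
\end{equation}

\emph{The region where $m$ is large.} Let $p(q)=\EE_v\one_{m>1/2}$. For small $\eta$ we have $p^{1/2}\les\one_{\tau Y>1/6}+e^{-c/\eta}$. By \eqref{small}, $\tau^2\lambda\ge2\eta e^{-\eta_0/\eta}$, so $e^{-c/\eta}\les\tau^2\lambda$ if $\eta_0$ is small. Lemma A with $\mathsf w=\one_{\tau Y>1/6}$ gives $\int p^{1/2}f^2d\pi\les\tau^2(\|\nabla f\|^2+\lambda\|f\|^2)$. By the Poincar\'e inequality and \eqref{boch},
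\begin{equation}\label{bad}
\|\one_{m>1/2}w\|\les\tau\|\nabla w\|,\qquad\|\one_{m>1/2}b\|+\|\one_{m>1/2}\varphi\|\les\en u .
\end{equation}

\emph{The region where $m$ is small.} By \eqref{traj} and volume preservation, for any $F$ and $0\le t\le\tau$,
\begin{equation}\label{good}
\|\one_{m\le2}F(x_t)\|\les\|\one_{m\le4}F\| .
\end{equation}
On $\{m\le4\}$ we have $|\omega g|\les1$. Integrating $\frac d{dt}w(q_t)=\ip{\nabla w,v+\omega g}(x_t)$, and likewise for each component of $b$, we get
\begin{equation}\label{inc}
\|\one_{m\le2}(w(q_t)-w(q))\|\les\tau\|\nabla w\|,\qquad\|\one_{m\le2}(b(q_t)-b(q))\|\les\tau\mathsf n .
\end{equation}

{\bf Proof of \eqref{c1}.} The map $S\Phi$ sends $\{m>2\}$ into $\{m>1\}$. So by \eqref{invol}, for $F=w$ or $F=\varphi$,
\begin{equation}\label{out}
\int_{m>2}a|F\circ\Phi-F|^2d\Pi\le4\|\one_{m>1}F\|^2 .
\end{equation}
Combine this with \eqref{bad} and \eqref{inc}.

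{\bf Proof of \eqref{c2}.} Since $Q^*=SQS$ and $\varphi\circ S=-\varphi$, it suffices to bound
\[
(Q-I)\varphi=a(\varphi\circ\Phi-\varphi)-2(1-a)\varphi .
\]
The last term is bounded in \eqref{rb}. On $\{m>2\}$ the first term is bounded by \eqref{out} and \eqref{bad}. For $\{m\le2\}$ we use \eqref{flow}:
\[
\tfrac d{dt}\varphi(x_t)=\Big(\big(\nabla^2u[v,v]-\Tr\nabla^2u\big)-\cL u+\omega\nabla^2u[v,g]-\omega G[b,v+\omega g]\Big)(x_t).
\]
The first bracket has norm $\sqrt2\|\nabla b\|$. On $\{m\le4\}$ the last two terms have norms $O(\|\nabla b\|)$ and $O(\tau\|Gb\|)$. By \eqref{boch} and \eqref{good}, $\|\one_{m\le2}(\varphi\circ\Phi-\varphi)\|\les\tau\mathsf n$.

{\bf Proof of \eqref{c3}.} Write $\approx$ for equality up to $O(\tau\|\nabla w\|\en u)$. Put $D=w(q_\tau)-w(q)$ and $\chi=\psi(m)$, with the cutoff $\psi$ above. Decompose $a=\chi-\chi(1-a)+(1-\chi)a$. By \eqref{inc}, \eqref{rb}, \eqref{c1} and \eqref{bad},
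\[
\ip{(Q-I)w,\varphi}=\int aD\varphi\,d\Pi\approx\int\chi D\ip{v,b}\,d\Pi .
\]
Now integrate by parts in $v$. The term with the derivative on $\chi$ is negligible by \eqref{inc} and \eqref{bad}, because $|\ip{\nabla_v\chi,b}|\les\one_{1\le m\le2}|b|$. Thus
\[
\ip{(Q-I)w,\varphi}\approx\int\chi\ip{\nabla w(q_\tau),J_\tau b(q)}\,d\Pi .
\]
Equation \eqref{duh}, together with $\tau^2\Lambda\le\frac12$, gives
\[
|(J_\tau-\sin\tau)b(q)|\le2\tau^2\int\big(|(Gb)(q_s)|+\Lambda|b(q_s)-b(q)|\big)\mu(ds).
\]
By \eqref{good}, \eqref{boch} and \eqref{inc}, the norm of the right side on $\{m\le2\}$ is $O(\tau^3(\sqrt\Lambda+\tau\Lambda)\mathsf n)=O(\tau^2\mathsf n)$. So we may replace $J_\tau$ by $\sin\tau$. By \eqref{inc} we may then replace $b(q)$ by $b(q_\tau)$. The change of variables $x\mapsto S\Phi x$ gives
\[
\ip{(Q-I)w,\varphi}\approx\sin\tau\int\ip{\nabla w,b}(q)\,(\chi\circ\Phi)\,e^{-\Delta}\,d\Pi .
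\]
By \eqref{traj}, $\chi\circ\Phi=1$ on $\{m\le\frac12\}$, and $\Delta$ is bounded wherever $\chi\circ\Phi\ne0$. Hence
\[
\EE_v|(\chi\circ\Phi)e^{-\Delta}-1|\les r+p .
\]
By \eqref{rb} and \eqref{bad}, $\|(r+p)b\|\les\en u$. The right side above is therefore $\approx\sin\tau\int\ip{\nabla w,\nabla u}\,d\pi=\sin\tau\,\ip{w,\cL u}$.
\end{proof}

\end{document}
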